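\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Fibers of varieties with psef tangent sheaf]
{On the rationally connected fibers of compact K\"ahler varieties
with pseudo-effective tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

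\begin{abstract}
Up to a finite quasi-\'etale cover, a compact klt K\"ahler variety with
pseudo-effective tangent sheaf is known to fiber over a torus with rationally
connected very general fiber. We prove that this fibration is flat and that
every fiber is a rationally connected projective variety with klt
singularities. We also prove that the minimal model program of a rationally
connected manifold with pseudo-effective tangent bundle, continued through
Mori fibrations, always ends with a point, and that the bigness of its
anti-canonical divisor can be tested after any birational steps of this program.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

By \cite{DPS94}, a compact K\"ahler manifold with nef tangent bundle is, up to a
finite \'etale cover, a smooth family of Fano manifolds over a torus. For
pseudo-effective tangent bundles, one still obtains a smooth family of
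rationally connected manifolds over a torus. This was proved in \cite{HIM22} for
projective manifolds and by Matsumura--Qing \cite{MQ25} for compact K\"ahler
manifolds. Projective klt varieties with almost nef or positively curved tangent
sheaf were treated in \cite{IMZ23}.

Matsumura--Zhong recently extended the theorem of \cite{MQ25} to singular
K\"ahler varieties. For quotient singularities they obtained a flat fibration
with klt fibers \cite[Theorem 1.5]{MZ26a}. For klt singularities they
constructed the fibration and described its \textit{very general} fiber
\cite[Theorem 6.4]{MZ26b}. In that generality, they proved flatness and the
irreducibility of all fibers under the additional assumption that $X$ has an
int-amplified endomorphism \cite[Theorem 1.2]{MZ26b}. Thus the smoothness of the
fibration, which is the first conclusion of \cite{MQ25}, had no counterpart for
klt varieties (cf.\ \cite[Problem 1.4 (2)]{MZ26a}). Our main result supplies it.

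\begin{theo}\label{thm-main}
Let $X$ be a compact klt K\"ahler variety with pseudo-effective tangent sheaf.
After $X$ is replaced with a finite quasi-\'etale cover, there is a fibration
$\phi\colon X\to Y$ such that\,$:$
\begin{itemize}
\item[(1)] $\phi$ is flat, it is smooth on $X_{\reg}$, and every fiber is
irreducible, reduced, normal, and klt.
\item[(2)] $Y$ is a compact complex torus.
\item[(3)] Every fiber is projective and rationally connected.
\item[(4)] The tangent sheaf of a very general fiber is pseudo-effective.
\end{itemize}
If $T_X$ is positively curved, then in addition\,$:$
\begin{itemize}
\item[(5)] $\phi$ is a locally constant fibration.
\end{itemize}
\end{theo}

\begin{rem}
The existence of $\phi$ with (2), (4), and (3) for a very general fiber is
\cite[Theorem 6.4]{MZ26b}, which we use. The main new assertions are (1) and (3).
Assertion (5) is reduced to the smooth case; see \cite{IMZ23} for projective
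varieties.
\end{rem}

Our second result strengthens the conclusion of \cite{MQ25} also for manifolds.
When $X$ is smooth, a very general fiber $F$ of $\phi$ is a simply connected
projective manifold, so the following theorem applies to it. Here $\hat q$
denotes the augmented irregularity.

\begin{theo}\label{thm-bir}
Let $F$ be a $\QQ$-factorial projective klt variety with pseudo-effective
tangent sheaf and $\hat q(F)=0$.
\begin{itemize}
\item[(1)] Let $F=F_0\dashrightarrow F_1\dashrightarrow\cdots\dashrightarrow F_N$
be any sequence of divisorial contractions, flips, and Mori fibrations
associated with $K$-negative extremal rays. Then $\hat q(F_i)=0$ for every $i$.
If $K_{F_N}$ is nef, then $F_N$ is a point.
\item[(2)] Let $\pi\colon F\to F'$ be a birational morphism onto a normal
projective variety, and let $E$ be a $\pi$-exceptional prime divisor. Then
$-K_F-\varepsilon E$ is pseudo-effective for some $\varepsilon>0$.
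\end{itemize}
\end{theo}

It was shown in \cite{Mat23} that the final model $F_N$ is a quasi-\'etale
quotient of an abelian variety. Such quotients can be rationally connected, so
(1) does not follow from the rational connectedness of $F$.

\begin{cor}\label{cor-big}
Let $F$ be as in Theorem \ref{thm-bir}, and let $F\dashrightarrow F'$ be a
sequence of birational steps of the minimal model program followed by any
birational morphism. Then $-K_F$ is big if and only if $-K_{F'}$ is big. In
particular, $-K_F$ is big if $F'$ is of Fano type.
\end{cor}

For a rationally connected manifold $F$ with pseudo-effective tangent bundle,
Matsumura--Zhong \cite[Problem 1.10]{MZ26b} ask whether $-K_F$ is big, and
whether $F$ has a birational morphism onto a variety of Fano type. Proposition
\ref{prop-ex} answers the second question negatively. We do not settle the
first: Corollary \ref{cor-big} only reduces it to Mori fiber spaces over a base
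of positive dimension.

We now describe the proof of Theorem \ref{thm-main} (1). Let $\tau$ be the
pull-back of a volume form of $Y$. An argument with Lelong numbers
\cite{DPS94, HIM22} shows that $\tau$ has no zeros on $X_{\reg}$, and
\cite{MZ26a} applies it on orbifold charts. A general klt singularity has no
such charts. Instead, we measure the vanishing of $\tau$ along the exceptional
divisor $E$ of a plt blow-up. Using the fact that $E$ is a family of log Fano
pairs, we show that this vanishing order is at most the log discrepancy of $E$
(Theorem \ref{thm-key}). This determines the log canonical threshold and the log
canonical centers of the ideal of a fiber, and adjunction finishes the proof.

\subsection{Notation and Conventions}\label{subsec-notation}

Let $(X,\omega)$ be a normal compact K\"ahler variety. A reflexive sheaf
$\mathcal E$, locally free on $X_{\reg}$, is \textit{pseudo-effective} if for
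each $k\geq1$ there is a singular Hermitian metric $h_k$ on
$\Sym^k\mathcal E|_{X_{\reg}}$ such that $\log|u|_{h_k^*}$ is $\omega$-psh for
all local sections $u$ of the dual. It is \textit{positively curved} if it has a
singular Hermitian metric $h$ for which all $\log|u|_{h^*}$ are psh. Reflexive
exterior powers of pseudo-effective sheaves are pseudo-effective
\cite[Section 2]{CDM26}. For projective $X$, pseudo-effectivity means that there
is an ample divisor $H$ such that $\Sym^{[k]}\mathcal E\otimes\OO_X(H)$ is
generically globally generated for all $k$ \cite[Proposition 2.4]{Mat23}.

A \textit{fibration} is a proper surjective morphism with connected fibers. We
write $\hat q(X)$ for the supremum of $h^1(X',\OO_{X'})$ over finite
quasi-\'etale covers $X'\to X$, and $A_X(E)$ for the log discrepancy of a
divisor $E$ over $X$. For singularities of pairs we follow \cite{KM98}, and
\cite{Fuj22} in the analytic category.

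\section{Proof of the main result}\label{Sec2}

Let $(S,\Delta)$ be a projective pair, where $\Delta=\sum\delta_i\Delta_i$ has
rational coefficients in $[0,1]$. Its orbifold cotangent sheaf
$\Omega(S,\Delta)$ is defined on a sufficiently ramified finite Galois cover of
$S$. Over a general point of $\Delta_i=\{z_1=0\}$, it is generated by
$z_1^{-\delta_i}dz_1,dz_2,\dots$. Its normalized Harder--Narasimhan slopes do
not depend on the cover. We use two theorems of Campana--P\u aun
\cite[Theorems 1.3 and 1.4]{CP19}. They concern a log smooth pair and slopes with
respect to a movable class on $S$.
\begin{itemize}
\item[(a)] If $K_S+\Delta$ is pseudo-effective, then
$\mu_{\min}(\Omega(S,\Delta))\geq0$.
\item[(b)] If the part of the Harder--Narasimhan filtration of
$\Omega(S,\Delta)^*$ with positive slopes is non-zero, then it defines a
foliation on $S$ with algebraic leaves.
\end{itemize}
For a klt pair and a complete intersection class, we apply them on a log
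resolution, giving the exceptional divisors the coefficient one. We start with
an orbifold form of the generic ampleness of tangent sheaves of Fano varieties.

\begin{lemm}\label{lemm-fano}
Let $(S,\Delta)$ be a projective klt pair of positive dimension with
$-(K_S+\Delta)$ ample. Let $C$ be a general complete intersection curve of
sufficiently high multiples of an ample divisor. Then
$\mu_{\max}(\Omega(S,\Delta)|_C)<0$.
\end{lemm}

\begin{proof}
By the restriction theorem \cite[Section 5]{Lan04}, applied on a resolution of
the cover, it is enough to show that $\mu_{\max}(\Omega(S,\Delta))<0$. Suppose
not, and let $\mathcal G\neq0$ be the part of the Harder--Narasimhan filtration
with non-negative slopes. It is a proper subsheaf, because $\Omega(S,\Delta)$
has negative degree. By (b), its annihilator has algebraic leaves. Hence there
is a non-constant rational function $g$ on $S$ such that $dg$ is a rational
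section of $\mathcal G$.

Let $B$ be a component of a general level set $\{g=c\}$. Add to $\Delta$ a small
multiple of an ample divisor containing $B$, and then a general ample
$\QQ$-divisor. This gives a klt pair $(S,\Delta')$ with
$\Delta'\geq\Delta+\varepsilon B$ and $K_S+\Delta'\equiv0$. By (a), every
subsheaf of $\Omega(S,\Delta')$ has non-positive degree. However, over the
generic point of $B$, the saturation of $\mathcal G$ in $\Omega(S,\Delta')$
contains $(g-c)^{-\varepsilon}dg$. So its degree is greater than
$\deg\mathcal G\geq0$, a contradiction.
\end{proof}

Let $U$ be an open subset of a klt variety $X$, and let $Z\subset U$ be a
connected smooth closed subvariety of codimension at least two. A \textit{plt
blow-up with center $Z$} is a projective bimeromorphic morphism
$\pi\colon W\to U$, isomorphic over $U\setminus Z$, such that $E=\pi^{-1}(Z)$ is
a prime divisor, $-E$ is $\QQ$-Cartier and $\pi$-ample, and $(W,E)$ is plt. For
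a meromorphic $q$-form $\tau$, let $w_E(\tau)$ be its vanishing order along $E$
as a section of $\Omega^q_W(\log E)$.

\begin{theo}\label{thm-key}
Let $X$ be a compact klt K\"ahler variety with pseudo-effective tangent sheaf,
and let $\tau\neq0$ be a reflexive $q$-form on $X$. Then $\tau$ has no zeros on
$X_{\reg}$. Moreover, for every plt blow-up with center $Z$ and exceptional
divisor $E$, we have
\[
w_E(\tau)\leq A_X(E),
\]
and the inequality is strict if $\codim Z>q$.
\end{theo}

\begin{proof}
\textit{Step 1: bounded Lelong numbers.}
Let $h_k$ be the metrics on $\Sym^k\Lambda^qT_{X_{\reg}}$ given by
pseudo-effectivity. The function $u_k:=\log|\tau^k|_{h_k^*}\not\equiv-\infty$
extends to an $\omega$-psh function on $X$ by normality. On a fixed resolution
$\widetilde X$, the Lelong numbers of $u_k$ are therefore bounded independently
of $k$. A zero of $\tau$ on $X_{\reg}$ would give a Lelong number at least $k$,
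since $h_k^*$ is locally bounded above. This proves the first assertion.

By Skoda's theorem, there is $\delta>0$ such that every $e^{-2\delta u_k}$ is
locally integrable on $\widetilde X$. So the generic Lelong number $\nu_k$ of
$u_k\circ\pi$ along $E$ satisfies
\begin{equation}\label{eq-bound}
\nu_k\leq\delta^{-1}A_{\widetilde X}(E)\qquad\text{for all }k.
\end{equation}

\smallskip
\textit{Step 2: a surface transverse to $E$.}
Put $n=\dim X$, $s=\codim Z$, and $A=A_X(E)$. Locally on $W$, take the cyclic
cover $W'\to W$ on which $E$ becomes a Cartier divisor $E'$. It is quasi-\'etale,
and \'etale outside $E$. The pair $(W',E')$ is plt, so $E'$ is normal, and $W'$
is smooth at the smooth points of $E'$. Thus, outside a subset of codimension
two in $E$, we obtain orbifold charts along $E$ in which both $W'$ and $E'$ are
smooth.

For a general $z\in Z$, let $S=\pi^{-1}(z)$, and let $\Delta$ be the restriction
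to $S$ of the different of $(W,E)$. Then $(S,\Delta)$ is klt, and
$-(K_S+\Delta)\sim_\QQ-AE|_S$ is ample. In the charts, $\Omega(S,\Delta)$ is the
cotangent bundle of the fiber of $E'\to Z$.

After shrinking $U$, choose $\ell\colon U\to\CC^{n-s}$ that restricts to an open
embedding on $Z$. Cut $(\ell\circ\pi)^{-1}(\ell(z))$ with $s-2$ general
relatively very ample divisors of high degree. We get a surface $\Sigma$ that
meets $E$ along a smooth projective curve $C\subset S$ as in Lemma
\ref{lemm-fano}. The curve $C$ is covered by the charts, and there $\Sigma$ is
smooth and transverse to $E'$. Working over a small neighborhood of $z$, we have
$\Sigma\setminus C\subset X_{\reg}$, and $\pi$ induces the contraction of $C$ to
a point of a normal surface.

For almost every choice of $z$ and of the divisors, the generic Lelong number of
$u_k|_\Sigma$ along $C$ equals $\nu_k$ for all $k$. Indeed, let $t$ be a local
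equation of $E$. By the theorems of Siu and Skoda, for each $m$ the function
$e^{-m(u_k-\nu_k\log|t|)}$ is integrable near a general point of $E$. By
Fubini's theorem, the same holds on almost every $\Sigma$. We fix such a surface.

\smallskip
\textit{Step 3: slopes.}
Let $V$ be the restriction to $C$ of the orbifold vector bundle
$\Omega_W(\log E)$. Its slopes are computed on a finite cover of $C$ that lifts
to the charts, and are divided by the degree of this cover. Put $d=-E\cdot C>0$,
so that $\deg V=-Ad$. The forms pulled back from $Z$ and the residue map give
exact sequences
\[
0\to\OO^{\oplus(n-s)}\to V\to V'\to0,\qquad
0\to\Omega(S,\Delta)|_C\to V'\to\OO\to0.
\]
The second one is the restriction of the Atiyah extension of the normal bundle
of $E$. It does not split, since a splitting would give a holomorphic connection
on a line bundle of non-zero degree. By Lemma \ref{lemm-fano}, a stable
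subbundle of $V'$ of non-negative degree would map isomorphically onto $\OO$.
Hence $\mu_{\max}(V')<0$.

It follows that $\mu_{\max}(\Lambda^{n-q}V)=-\varepsilon d$ for some
$\varepsilon\geq0$, and that $\varepsilon>0$ if $n-q>n-s$. Since
$\Lambda^qV\cong(\Lambda^{n-q}V)^*\otimes\det V$, we obtain
\begin{equation}\label{eq-slope}
\mu_{\min}(\Lambda^qV)=-(A-\varepsilon)d.
\end{equation}

\smallskip
\textit{Step 4: pluri-forms of small vanishing order.}
Fix $\lambda>A-\varepsilon$. Let $\mathcal B_{k,j}$ be the coherent sheaf on
$\Sigma$ of invariant sections of the orbifold bundle
\[
\bigl(\Sym^k\Omega_W^q(\log E)\otimes\OO_W(-jE)\bigr)\big|_\Sigma .
\]
The quotient $\mathcal B_{k,j}/\mathcal B_{k,j+1}$ is the vector bundle on $C$ of
invariant sections of $\Sym^k\Lambda^qV\otimes\OO(-jE)$. Passing to invariant
sections lowers $\mu_{\min}$ by at most the number $b$ of orbifold points of
$C$. So for $j\geq k\lambda$, equation \eqref{eq-slope} gives
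\[
\mu_{\min}(\mathcal B_{k,j}/\mathcal B_{k,j+1})\geq k(\lambda-A+\varepsilon)d-b.
\]
Thus, for $k\gg0$ and all $j\geq k\lambda$, these quotients are globally
generated and have no $H^1$.

Put $j=\lceil k\lambda\rceil$. The theorem on formal functions gives
$R^1\pi_*\mathcal B_{k,j+1}=0$. Hence there are sections $\sigma_i$ of
$\mathcal B_{k,j}$, defined on a neighborhood of the whole curve $C$ in $\Sigma$,
that generate $\mathcal B_{k,j}$ at a general point of $C$. Near such a point we
can write
\[
\tau^k|_\Sigma=t^{\,kw_E(\tau)-j}\sum_i f_i\sigma_i
\]
with holomorphic functions $f_i$.

On $\Sigma\setminus C$, each $\sigma_i$ is a holomorphic section of
$(\Sym^k\Omega_X^q)|_{\Sigma\setminus C}$. So, after adding a local potential of
$\omega$, the function $\log|\sigma_i|_{h_k^*}$ is psh (or identically
$-\infty$) on a punctured neighborhood of a point of a normal surface. It is
therefore bounded above near $C$. We conclude that
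$\nu_k\geq kw_E(\tau)-\lceil k\lambda\rceil$ for $k\gg0$. By \eqref{eq-bound},
this forces $w_E(\tau)\leq\lambda$. Hence $w_E(\tau)\leq A-\varepsilon$.
\end{proof}

\begin{theo}\label{thm-flat}
Let $X$ be a compact klt K\"ahler variety with pseudo-effective tangent sheaf,
and let $\phi\colon X\to Y$ be any fibration onto a torus. Then $\phi$ is flat,
it is smooth on $X_{\reg}$, and all its fibers are normal and klt.
\end{theo}

\begin{proof}
We may assume that $q:=\dim Y>0$. Fix a fiber $F$ and linear coordinates
$t_1,\dots,t_q$ centered at $\phi(F)$, regarded as functions near $F$. Put
$\fa=(t_1,\dots,t_q)\OO_X$. The form $\tau=dt_1\wedge\dots\wedge dt_q$ is
globally defined and non-zero. By Theorem \ref{thm-key}, $\phi$ is smooth on
$X_{\reg}$. We claim that every divisor $E$ over $X$ satisfies
\begin{equation}\label{eq-lc}
A_X(E)\geq q\ord_E(\fa),\quad
\text{strictly if the center of $E$ has codimension $>q$.}
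\end{equation}

Suppose that this fails, and let $c$ be the log canonical threshold of $\fa$.
Then either $c<q$, or $c=q$ and $(X,\fa^q)$ has a log canonical center of
codimension $>q$. Let $Z$ be a minimal log canonical center of $(X,\fa^c)$,
chosen of codimension $>q$ in the second case.

If $Z$ is a divisor, put $E=Z$; then $w_E(\tau)\leq1=A_X(E)$, because $\tau$ has
no zeros on $X_{\reg}$. Otherwise, near a general point of $Z$, there is a plt
blow-up with center $Z$ whose exceptional divisor $E$ is a log canonical place
of $(X,\fa^c)$. This is the standard construction by tie-breaking and extraction
of the resulting unique log canonical place (see \cite[Lemma 1]{Xu14}); the
required relative minimal model program is available for analytic spaces by
\cite{Fuj22}. In both situations, writing $dt_i=t_i\,d\log t_i$ gives
\[
w_E(\tau)\geq q\ord_E(\fa)=\frac qc\,A_X(E).
\]
This contradicts Theorem \ref{thm-key}, and proves \eqref{eq-lc}.

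Now take a log resolution $\mu\colon\widetilde X\to X$ of $\fa$ near $F$, and
write
\[
K_{\widetilde X}+\sum a_jE_j=\mu^*K_X,\qquad
\fa\,\OO_{\widetilde X}=\OO_{\widetilde X}\Bigl(-\sum g_jE_j\Bigr).
\]
Then $a_j<1$ and $a_j+qg_j\leq1$. After a general linear change of the $t_i$, we
have $\operatorname{div}(\mu^*t_i)=\sum g_jE_j+M_i$, where $\sum E_j+\sum M_i$
has simple normal crossings, each $M_i$ is smooth, and
$M_1\cap\dots\cap M_q=\emptyset$. Put $X_i=\{t_1=\dots=t_i=0\}$ and
$\widetilde X_i=M_1\cap\dots\cap M_i$.

We show by induction that, for $i<q$, the space $X_i$ is klt of pure codimension
$i$, and that $\widetilde X_i\to X_i$ is a resolution with crepant boundary
$\sum(a_j+ig_j)E_j|_{\widetilde X_i}$. Given the statement for $i-1$, the
subspace $X_i$ is a Cartier divisor in $X_{i-1}$, and the crepant boundary of
$(X_{i-1},X_i)$ is
\begin{equation}\label{eq-crep}
\Bigl(M_i+\sum(a_j+ig_j)E_j\Bigr)\Big|_{\widetilde X_{i-1}}.
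\end{equation}
For $i<q$ we have $a_j+ig_j<1$. So this pair is plt, and adjunction
\cite[Theorem 5.50, Proposition 5.51]{KM98} gives the statement for $i$.

For $i=q$, the term $M_q$ in \eqref{eq-crep} disappears and all coefficients are
at most one. Since $X_{q-1}$ is Cohen--Macaulay, $F=X_q$ is reduced of pure
codimension $q$. In particular, $X$ and $F$ are smooth at a general point of each
component $F_\alpha$ of $F$. The only log canonical place of $(X,\fa^q)$ with
center $F_\alpha$ is then the divisor $E_\alpha$ given by the blow-up of
$F_\alpha$. By \eqref{eq-lc}, there are no other log canonical places. Hence the
$E_\alpha$ are disjoint, and they are the only $E_j$ with $a_j+qg_j=1$.

The divisor $E_\alpha$ is bimeromorphic to $F_\alpha\times\PP^{q-1}$, and
$E_\alpha\cap\widetilde X_{q-1}$ is a general fiber of $E_\alpha\to\PP^{q-1}$.
So this intersection is irreducible, and it is the strict transform of
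$F_\alpha$. Therefore $(X_{q-1},F)$ is plt, and $F$ is normal and klt. Finally,
an equidimensional morphism from a Cohen--Macaulay space to a manifold is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \cite[Theorem 6.4]{MZ26b}, after a finite quasi-\'etale cover there is a
fibration $\phi\colon X\to Y$ onto a torus whose very general fiber is a
rationally connected projective variety with pseudo-effective tangent sheaf.
This gives (2) and (4). Since the fibers are connected, Theorem \ref{thm-flat}
gives (1).

Let $\widetilde X\to X$ be the functorial resolution. Then $\widetilde X\to Y$
is an MRC fibration between compact K\"ahler manifolds, and hence a projective
morphism \cite[Theorem 1.1]{CH24}. So every fiber $F$ of $\phi$ is Moishezon. It
is also K\"ahler with rational singularities, and therefore projective
\cite{Nam02}. By flatness, any two points of $F$ are limits of pairs of points in
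very general fibers. These pairs are joined by chains of rational curves of
bounded degree, so $F$ is rationally chain connected. For projective klt
varieties this implies rational connectedness \cite{HM07}, which proves (3).

Assume that $T_X$ has a positively curved metric $h$. For
$\eta\in\phi^*H^0(Y,\Omega_Y)$, the psh function $|\eta|^2_{h^*}$ is constant.
Let $u$ be a local holomorphic $1$-form on $X_{\reg}$. As
$|\eta+\varepsilon u|^2_{h^*}$ is psh for all $\varepsilon\in\CC$, letting
$\varepsilon\to0$ shows that $h^*(u,\eta)$ is pluriharmonic. The same holds with
$u$ multiplied by a coordinate function, so $h^*(u,\eta)$ is holomorphic. Thus
the orthogonal projection $\Omega_X\to\phi^*\Omega_Y$ is holomorphic on
$X_{\reg}$ (cf.\ the splitting theorem of \cite{HIM22}).

Consequently the vector fields of $Y$ lift to $X$, and then to $\widetilde X$.
So $\widetilde X\to Y$ is a smooth projective morphism with split tangent
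sequence. Such a morphism is locally constant, by \cite[Lemma 3.1]{Mul25} in the
form given at the end of the proof of \cite[Theorem 1.1]{MQ25}. Writing
$Y=\CC^q/\Lambda$, we see that the translation action of $\CC^q$ lifts to
$\widetilde X$. It descends to $X$, and identifies $X$ with
$(F\times\CC^q)/\Lambda$ for a diagonal action of $\Lambda$. This proves (5).
\end{proof}

\section{Birational geometry of the fibers}\label{Sec3}

In the next two propositions, $X$ is a $\QQ$-factorial projective klt variety of
dimension $n$ with pseudo-effective tangent sheaf. We fix a general very ample
divisor $H$ such that
\[
V_k:=H^0(X,\Sym^{[k]}T_X\otimes\OO_X(H))
\]
generates at the generic point for all $k$. An element of $V_k$ is regarded as a
polynomial of degree $k$ in cotangent vectors, with rational coefficients.
Recall that $X$ has quotient singularities outside a subset of codimension three
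\cite[Proposition 9.3]{GKKP11}.

\begin{lemm}\label{lemm-det}
Let $w$ be a valuation on a field, let $b,c,C>0$, and put
$r_k=\dim\Sym^k\CC^r$. Consider $r_k$ forms $\sum p_Iy^I$ of degree $k$ in
$y_1,\dots,y_r$, all of whose coefficients satisfy
\[
w(p_I)\geq\max\{0,\ ck-b(k-i_1)\}-C,\qquad I=(i_1,\dots,i_r).
\]
Then the determinant of their coefficients has valuation at least
$(c'k-C)r_k$, where $c'>0$ depends only on $b$, $c$, and $r$.
\end{lemm}

\begin{proof}
The proportion of indices $I$ with $k-i_1\leq ck/2b$ is bounded below by a
positive constant. The corresponding columns have valuation at least $ck/2-C$,
and the others have valuation at least $-C$.
\end{proof}

\begin{prop}\label{prop-exc}
Let $E$ be an exceptional prime divisor of a birational morphism
$\pi\colon X\to X'$ onto a normal projective variety. Then
$-K_X-\varepsilon E$ is pseudo-effective for some $\varepsilon>0$.
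\end{prop}

\begin{proof}
Put $e=\dim\pi(E)$. Cut $X$ with the pull-backs of $e$ very general very ample
divisors on $X'$ and with $n-2-e$ very general very ample divisors on $X$. The
resulting surface lies in the locus $X^\circ$ of quotient singularities, and its
intersection with $E$ is a non-empty curve contracted by $\pi$. By negative
definiteness, some component $C$ of this curve has $E\cdot C<0$.

Let $\mathcal X\to X^\circ$ be the canonical smooth Deligne--Mumford stack. Let
$\mathcal P\to\mathcal X$ be the bundle of lines in $\Omega_{\mathcal X}$, and
put $\zeta=\OO_{\mathcal P}(1)$. Elements of $V_k$ are sections of $k\zeta+H$.
Let $N\subset\mathcal P$ be the closure of the set of conormal lines of $E$.
Choose a smooth projective curve $\Gamma$, finite over $C$, that lifts to
$\mathcal X$. The map $\OO(-E)|_\Gamma\to\Omega_{\mathcal X}|_\Gamma$ defines a
morphism $\gamma\colon\Gamma\to N$ with
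$\deg\gamma^*\zeta\leq E\cdot\Gamma<0$.

Fix a basis of every $V_k$. Since $C$ passes through a very general point of
$E$, we may assume that each basis element $P$ has the same generic multiplicity
$m$ along $\gamma(\Gamma)$ as along $N$. Its leading term is a non-zero section
of $\gamma^*(\Sym^m\Omega_{\mathcal P}\otimes\OO(k\zeta+H))$. Hence
\[
m\,\mu_{\max}(\gamma^*\Omega_{\mathcal P})+k\deg\gamma^*\zeta+H\cdot\Gamma\geq0.
\]
So there are $c,C_0>0$ such that every $P\in V_k$ vanishes along $N$ to order at
least $ck-C_0$.

At the generic point of $E$, take a frame of $\Omega_X$ whose first element is
$dt$, where $t$ is an equation of $E$. The coefficients of $P$ in this frame are
regular and satisfy $\ord_E(p_I)\geq ck-(k-i_1)-C_0$. The determinant of $r_k$
generically independent elements of $V_k$ is a non-zero section of
$-(kr_k/n)K_X+r_kH$. By Lemma \ref{lemm-det}, it vanishes along $E$ to order at
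least $(c'k-C_0)r_k$. Dividing by $kr_k/n$ and letting $k\to\infty$ proves the
proposition.
\end{proof}

\begin{prop}\label{prop-irr}
Let $\pi\colon X\to X'$ be the divisorial contraction of a $K_X$-negative
extremal ray. If $\hat q(X)=0$, then $\hat q(X')=0$.
\end{prop}

\begin{proof}
Suppose not. Take a quasi-\'etale Galois cover $\nu\colon W'\to X'$, with group
$G$, whose Albanese variety $B$ has dimension $q>0$. The Albanese morphism
$\alpha\colon W'\to B$ is $G$-equivariant. Elements of $V_k$ induce tensors on
$W'$ with poles bounded by $H':=\nu^*\pi_*H$. Thus their restrictions to
$H^0(B,\Omega_B)$ are polynomials with coefficients in the finite-dimensional
space $L:=H^0(W',\OO(H'))$, which does not depend on $k$.

The morphism $\alpha$ is surjective. Indeed, the image $\mathcal Q$ of
$T_{W'}\to\alpha^*T_B=\OO^{\oplus q}$ has pseudo-effective determinant. So its
non-zero Pl\"ucker coordinates, which are sections of $(\det\mathcal Q)^*$, have
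no zeros in codimension one, and are proportional. Hence $\mathcal Q$ is
generically a constant subspace. It has rank $q$ because $\alpha^*$ is injective
on $1$-forms.

Let $E$ be the exceptional divisor of $\pi$, and let $W$ be the normalization of
$X$ in $\CC(W')$. In codimension one, $W\to X$ can ramify only over $E$. Let
$G_0$ be the subgroup generated by the inertia groups of the divisors over $E$.
Then $W/G_0\to X$ is quasi-\'etale, so $W/G_0$ cannot dominate $B$. Hence there
is a prime divisor $E_1$ over $E$ whose inertia group $I$ acts non-trivially on
$B$. The image $Z\subset B$ of $E_1$ is fixed pointwise by $I$, so $Z\neq B$.

\smallskip
\textit{Case 1: $\codim Z\geq2$.}
Put $w=\ord_{E_1}$, with valuation ring $R$ and uniformizer $t$. The restriction
of $w$ to $\CC(B)$ is divisorial \cite[Lemma 4.1]{BHJ17}. Since $q-1>\dim Z$,
there is $g\in\CC(B)$ with $w(g)=0$ whose residue is transcendental over
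$\CC(Z)$. The group $I$ acts trivially on the residue field of $w$. So, replacing
$g$ with the product of its $I$-conjugates, we may assume that $g$ is
$I$-invariant. As $W/I\to X$ is \'etale at the generic point of the image of
$E_1$, we get $dg\in R\otimes\Omega_X$.

On the other hand, $dg\notin R\otimes H^0(B,\Omega_B)$. Otherwise, restricting to
$E_1$ would show that the residue of $g$ is algebraic over $\CC(Z)$. We can
therefore choose a basis $\xi_1,\dots,\xi_q$ of $R\otimes H^0(B,\Omega_B)$ with
$dg=t^{-a}\xi_1$ and $a\geq1$. Choose $b>0$ with $t^b\xi_i\in R\otimes\Omega_X$
for all $i$. For $P\in V_k$, the coefficients of
$P(\sum y_i\xi_i)=\sum p_Jy^J$ satisfy
\[
w(p_J)\geq aj_1-b(k-j_1)=ak-(a+b)(k-j_1).
\]
They also satisfy $w(p_J)\geq-C$ for a constant $C$, being $R$-linear
combinations of elements of $L$.

Choose $r_k=\dim\Sym^k\CC^q$ elements of $V_k$ whose restrictions to
$H^0(B,\Omega_B)$ are generically independent. By Lemma \ref{lemm-det}, their
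determinant has valuation at least $(c'k-C)r_k$. But up to a unit of $R$ this
determinant is a non-zero section of $r_kH'$, so its valuation is $O(r_k)$. This
is a contradiction for $k\gg0$.

\smallskip
\textit{Case 2: $\codim Z=1$.}
Now $Z$ is a component of a fixed locus, and hence a translate of an abelian
subvariety. Let $x'$ be a general point of the image of $E_1$ in $W'$, and let
$a$ be a local linear equation of $Z$ at $\alpha(x')$. Every element of $G$ that
fixes $x'$ fixes $Z$ pointwise, so it multiplies $a$ by a root of unity. Hence,
for $m=|G|$, the function $(a\circ\alpha)^m$ descends to a non-zero holomorphic
germ $g$ at $\nu(x')\in X'$. This germ vanishes on $\pi(E)$. Every component of
its divisor has multiplicity at least $m$, since $\nu$ is quasi-\'etale.

The strict transform of this divisor meets $E$. As $E$ is $\QQ$-Cartier, the
intersection has codimension two, so it contains a point $x$ at which $X$ has at
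worst a quotient singularity. Let $w$ be the order of vanishing at the origin of
a smooth quasi-\'etale chart at $x$. Both $E$ and the strict transform contribute
to $w(g)$, so $w(g)\geq m+1$. We regard $w$ as a valuation on meromorphic germs
at $\nu(x')$, and extend it to the meromorphic germs at $x'$.

For $P\in V_k$, we have $w(P(dg))\geq k(w(g)-1)-C$, where $C$ accounts for $H$.
Since $dg=ma^{m-1}da$, it follows that
\[
w(P(da))\geq k(w(g)-1)-C-\frac{k(m-1)}{m}\,w(g)\geq\frac km-C.
\]
The form $da$ extends to a global $1$-form on $B$. Hence $P(da)\in L$, and for
each $k$ it is non-zero for some $P$. But a valuation takes only finitely many
values on $L\setminus\{0\}$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bir}]
Assertion (2) is Proposition \ref{prop-exc}. For (1), we recall from
\cite{Mat23} that every $F_i$ is $\QQ$-factorial and klt with pseudo-effective
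tangent sheaf, and that $F_N$ is a quasi-\'etale quotient of an abelian variety
if $K_{F_N}$ is nef. So it is enough to show that each step preserves the
condition $\hat q=0$.

For divisorial contractions this is Proposition \ref{prop-irr}. A flip identifies
the quasi-\'etale covers of its two sides up to birational equivalence, and the
irregularity is a birational invariant of klt varieties. A Mori fibration maps
no divisor into a subset of codimension two. Hence every quasi-\'etale cover of
its base is dominated by a quasi-\'etale cover of its total space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-big}]
Bigness is preserved by birational push-forward, and is unaffected by flips. It
remains to consider a birational morphism $F\to F'$ with $-K_{F'}$ big. Let
$E_i$ be its exceptional prime divisors. Then $-K_F+m\sum E_i$ is big for
$m\gg0$. The divisor $-K_F$ is a positive linear combination of this divisor and
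the pseudo-effective divisors $-K_F-\varepsilon_iE_i$, so it is big.
\end{proof}

We finish with the answer to \cite[Problem 1.10 (2)]{MZ26b}. Examples that are
not themselves of Fano type were given in \cite{MZ26b}.

\begin{prop}\label{prop-ex}
There is a smooth projective rational threefold with generically globally
generated tangent bundle that has no birational morphism onto a variety of Fano
type.
\end{prop}

\begin{proof}
Let $\mathbb G_a^2$ act on $\PP^2$ by translations. It fixes the line at infinity
$\ell$ pointwise. Blow up four points of $\ell$, and then the four points where
the exceptional curves meet the strict transform of $\ell$. Call the new
exceptional curves $C_1,\dots,C_4$. In suitable coordinates at each of the second
centers, the action is generated by $uv\partial_v-u^2\partial_u$ and
$uv^2\partial_v$. These fields vanish to order at least two, so each $C_i$ is
fixed pointwise. Blow up a general point of each $C_i$, and call the resulting
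surface $S$. The action lifts to $S$.

On $S$ we have $\ell^2=-7$, $C_i^2=-2$, and $\ell\cdot C_i=1$. Suppose that
$\Delta\geq0$ and $K_S+\Delta\equiv0$. Let $a$ and $b_i$ be the coefficients of
$\ell$ and $C_i$ in $\Delta$. Intersecting with $C_i$ gives $2b_i\geq a$.
Intersecting with $\ell$ then gives $0\geq5-7a+\sum b_i\geq5-5a$. Thus
$(S,\Delta)$ is not klt.

Choose a very ample divisor $M$ with $K_S+M$ ample, and let
$p\colon X=\PP(\OO_S\oplus\OO_S(M))\to S$. Since $M$ can be linearized, the group
$\mathbb G_a^2\times\mathbb G_m$ acts on $X$ with an open orbit. So $T_X$ is
generically globally generated. Let $S_\infty$ and $S_0$ be the disjoint sections
with normal bundles $M$ and $-M$.

Suppose that $\pi\colon X\to X'$ is a birational morphism with $X'$ of Fano type.
Choose a klt pair $(X',\Delta')$ with $K_{X'}+\Delta'\sim_\QQ0$, and write
$K_X+\Delta_X=\pi^*(K_{X'}+\Delta')$. The pull-back of an ample divisor of $X'$
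has the form $mS_\infty+p^*N$ with $m>0$, and restriction to $S_0$ shows that $N$
is nef. So every contracted curve is disjoint from $S_\infty$, and hence lies in
$S_0$.

If $S_0$ is $\pi$-exceptional, let $c$ be its coefficient in $\Delta_X$. For a
contracted curve $C$ through a general point of $S_0$, we have
\[
0=(K_X+\Delta_X)\cdot C\geq(K_S+M)\cdot C-c\,M\cdot C,
\]
so $c>0$. In all cases, $\Delta_X$ is effective, $(X,\Delta_X)$ is klt, and
$K_X+\Delta_X\sim_\QQ0$. By \cite[Theorem 0.2]{Amb05}, the base $S$ then carries
a klt pair with $K_S+\Delta\sim_\QQ0$, a contradiction.
\end{proof}

\end{document}
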